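\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Spanning Trees and Edge Failures:\\ The Bailey--Stevens Conjecture for Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey and Stevens conjectured that a graph with $m$ edges and edge-connectivity $k$ has a family of at most $m$ spanning trees such that, whenever $k-1$ edges fail, one of the trees survives. For each $k$, we prove this for all but finitely many graphs. In fact, we show that the largest number of trees needed by a $k$-edge-connected graph of order $n$ is $(c_k+o(1))n$, where $c_2=c_4=1$, $c_3=2/3$ and $c_k=2\lfloor k/2\rfloor/(k+1)$ for $k\geq 5$. For multigraphs, the corresponding constant is $\lfloor k/2\rfloor$.
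\end{abstract}

\section{Introduction}

All graphs are finite and simple; we speak of multigraphs when parallel edges are allowed. For disjoint vertex sets $X$ and $Y$, let $E(X,Y)$ be the set of edges between them. We write $\partial X$ for the set of edges with exactly one end in $X$, $d(X)$ for its size, and $G[X]$ for the subgraph induced by $X$. An edge lies \emph{inside} $X$ if both its ends belong to $X$. Spanning trees are identified with their edge sets.

Let $G$ be $k$-edge-connected. A \emph{failure set} is a set of at most $k-1$ edges of $G$. A family of spanning trees is an \emph{uncovering} (or an uncovering-by-bases) if each failure set is disjoint from at least one of its members. Let $u_k(G)$ be the least size of an uncovering. Bailey and Stevens \cite{BS} introduced these families for a variant of the multi-tree broadcast protocol of Itai and Rodeh \cite{IR}, and they posed the following problem.

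\begin{conj}[Bailey and Stevens \cite{BS}]\label{conj}
If $G$ has edge-connectivity $k$, then $u_k(G)\leq |E(G)|$.
\end{conj}

They verified it for several families of graphs with suitable decompositions or factorizations, for wheels, and for graphs with $k$ edge-disjoint spanning trees (see also \cite{BNS}). We know of no earlier result on the conjecture that covers all graphs of a given edge-connectivity $k\geq 3$.

The natural starting point is the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}: a multigraph has $t$ edge-disjoint spanning trees if and only if, for every partition of its vertex set into $p$ non-empty parts, at least $t(p-1)$ edges join different parts. It gives $k$ spanning trees such that every failure set meets one of them in at most one edge (Lemma \ref{tools} below). Replacing each edge of each of these trees in $k-1$ different ways produces an uncovering with about $k^2n$ trees, where $n$ is the order of $G$. However, $G$ may have only $kn/2$ edges.

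For fixed $k$, we determine the worst case asymptotically.

\begin{theorem}\label{multi}
Fix $k\geq 2$. The maximum of $u_k(G)$ over all $k$-edge-connected multigraphs of order $n$ is $(\lfloor k/2\rfloor+o(1))n$ as $n\to\infty$.
\end{theorem}

Theorem \ref{multi} is proved in Section \ref{multi:sec}. Without parallel edges, the coefficient of $n$ no longer grows with $k$.

\begin{theorem}\label{simple}
Fix $k\geq 2$. The maximum of $u_k(G)$ over all $k$-edge-connected graphs of order $n$ is $(c_k+o(1))n$ as $n\to\infty$, where
$$
c_2=c_4=1,\qquad c_3=\frac23,\qquad c_k=\frac{2\lfloor k/2\rfloor}{k+1}\quad\text{for } k\geq 5.
$$
\end{theorem}

The proof and the extremal examples are in Section \ref{simple:sec}.

\begin{corollary}\label{cor}
For every $k$, Conjecture \ref{conj} holds for all but finitely many graphs of edge-connectivity $k$.
\end{corollary}

Indeed, for $k\geq 3$ we have $c_k\leq 1$ and $|E(G)|\geq 3n/2$. For $k=2$, a spanning tree together with one replacement for each of its edges is an uncovering of size $n\leq |E(G)|$, and the case $k=1$ is trivial. Corollary \ref{cor} falls short of the full conjecture, which remains open when $n$ is small in terms of $k$.

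Both upper bounds come from a reduction proved in Section \ref{tube:sec}: apart from $o(n)$ trees, only the cross-sections of long narrow parts of $G$ have to be paid for. We use two consequences of the Nash-Williams--Tutte theorem. The doubling argument in the first goes back to Jaeger \cite{Jaeger}, and the case $|B|=k/2$ of the second is due to Catlin (see \cite{CLS}).

\begin{lemma}\label{tools}
Let $G$ be a $k$-edge-connected multigraph.
\begin{enumerate}
\item[(a)] There are spanning trees $T_1,\dots,T_k$ such that every failure set meets some $T_i$ in at most one edge.
\item[(b)] If $B\subseteq E(G)$ and $k/2\leq |B|\leq k-1$, then there are $k-|B|$ spanning trees such that every failure set containing $B$ is disjoint from one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition into $p\geq 2$ parts is crossed by at least $kp/2$ edges. After doubling every edge, we therefore find $k$ edge-disjoint spanning trees. Each edge of $G$ is used by at most two of them, so a failure set meets them at most $2k-2$ times in total. This proves (a). Next,
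$$
\frac{kp}{2}-|B|-(k-|B|)(p-1)=\left(|B|-\frac k2\right)(p-2)\geq 0,
$$
so $G-B$ has $k-|B|$ edge-disjoint spanning trees. A failure set containing $B$ has fewer than $k-|B|$ other edges, and (b) follows.
\end{proof}

We also use the following observation. In a $k$-edge-connected multigraph,
\begin{equation}\label{connected}
X\neq\emptyset \text{ and } d(X)\leq 2k-2 \quad\Longrightarrow\quad G[X] \text{ is connected},
\end{equation}
because two components of $G[X]$ would each contribute at least $k$ edges to $\partial X$.

\section{Reduction to tubes}\label{tube:sec}

Throughout this section, $k\geq 2$ and $G$ is a $k$-edge-connected multigraph of order $n$.

A \emph{tube} is a vertex set $W$ with a partition into non-empty parts $W_1,\dots,W_{2k+1}$ such that
\begin{enumerate}
\item[(T1)] $E(W_i,W_j)$ is empty if $|i-j|\geq 2$, and has at most $k-1$ edges if $|i-j|=1$;
\item[(T2)] every edge of $\partial W$ has an end in $W_1$ or in $W_{2k+1}$, and each of these two parts meets at most $k-1$ edges of $\partial W$.
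\end{enumerate}
The part $W_{k+1}$ is the \emph{core}, and the rest of $W$ is the \emph{margin}. By \eqref{connected}, $G[W]$ and all the $G[W_i]$ are connected.

A \emph{left side} of the tube is a set $S$ with $W_1\subseteq S\subseteq W\setminus W_{2k+1}$ and $|E(S,W\setminus S)|\leq k-1$. The edge set $E(S,W\setminus S)$ is then a \emph{cross-section}. The \emph{weight} of the tube is
$$
w(W)=\sum_B (k-|B|),
$$
where $B$ runs over the cross-sections with $|B|\geq k/2$. Our goal in this section is the following statement.

\begin{proposition}\label{reduction}
For every $k\geq 2$ and $0<\varepsilon<1$ there is $n_0$ with the following property. If $n\geq n_0$ and no two vertices of $G$ are joined by more than $k$ edges, then $G$ has a (possibly empty) family $\mathcal W$ of disjoint tubes, each with at least $1/\varepsilon$ and at most $n/2$ vertices, such that
$$
u_k(G)\leq \sum_{W\in\mathcal W}w(W)+\varepsilon n.
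$$
\end{proposition}

We first describe how a failure set can disconnect a tube.

\begin{lemma}\label{tube}
Let $W$ be a tube.
\begin{enumerate}
\item[(a)] The left sides form a chain under inclusion. If $S\subsetneq S'$ are left sides with cross-sections $B$ and $B'$, then $\partial(S'\setminus S)=B\,\triangle\, B'$. In particular, at most one cross-section has fewer than $k/2$ edges.
\item[(b)] Let $F$ be a failure set and let $e\in F$ lie inside the core. If the ends of $e$ belong to different components of $G[W]-F$, then $e\in B\subseteq F$ for some cross-section $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be left sides with cross-sections $B$ and $B'$. By (T2), no edge of $\partial W$ meets $S\,\triangle\, S'$. Thus, counting edges in $G[W]$,
$$
d(S\setminus S')+d(S'\setminus S)\leq |B|+|B'|\leq 2k-2,
$$
so one of the two differences is empty. If $S\subsetneq S'$, the same remark gives $\partial(S'\setminus S)=B\,\triangle\, B'$, and hence $|B|+|B'|\geq k$. This proves (a).

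For (b), take $Z\subseteq W$ with $e\in E(Z,W\setminus Z)\subseteq F$. Since $|F|<k$, there are indices $p\leq k$ and $q\geq k+2$ such that no edge of $F$ lies inside $W_p$ or inside $W_q$. These parts are connected, so $Z$ splits neither of them. Replacing $Z$ by $W\setminus Z$ if necessary, we have $W_q\cap Z=\emptyset$.

Let $U$ be the union of the parts strictly between $W_p$ and $W_q$. The set $U\cap Z$ contains an end of $e$. If $W_p\cap Z=\emptyset$, then $\partial(U\cap Z)\subseteq F$, contradicting the edge-connectivity. So $W_p\subseteq Z$, and $W_1\cup\dots\cup W_p\cup(U\cap Z)$ is a left side whose cross-section contains $e$ and is contained in $F$.
\end{proof}

Next, we show that many edges of a spanning tree can be replaced at the same time. Let $T$ be a rooted spanning tree and let $L$ be a positive even integer. The depth $h(v)$ of a vertex is its distance from the root in $T$. For $e\in T$, let $x_e$ be the deeper end of $e$, put $h(e)=h(x_e)$, and let $D_e$ consist of $x_e$ and its descendants.

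Consider an edge $f=yz\in\partial D_e\setminus\{e\}$ with $y\in D_e$. We call $z$ its \emph{outer end}, and we call the lowest common ancestor of $y$ and $z$ its \emph{apex}. We say that $f$ is
\begin{itemize}
\item of \emph{type 1} for $e$ if $h(y)<h(e)+L$;
\item of \emph{type 2} for $e$ if its apex has depth at least $h(e)-L$.
\end{itemize}
Let $Q(e)$ consist of $e$ and all edges of type 1 or 2 for $e$. The edge $e$ is \emph{$L$-thin} if $|Q(e)|\leq k-1$.

\begin{lemma}\label{exchange}
There is a random spanning tree $R$ such that
$$
\Pr(R\cap F=\emptyset)\geq \frac{1}{2^{k+2}L}
$$
for every failure set $F$ whose intersection with $T$ is a single edge that is not $L$-thin.
\end{lemma}

\begin{proof}
Order the children of each vertex. This defines a depth-first preorder of the vertices, and reversing the order of the children everywhere defines a second one. In both, ancestors precede descendants. Every vertex outside $D_e$ precedes $x_e$ in at least one of them.

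Choose, independently and uniformly at random, one of the two preorders, one of the two types, a residue $r$ modulo $L$, and a subset $A$ of $E(G)\setminus T$. Let $J$ be the set of edges $e\in T$ with $h(e)\equiv r\pmod L$ for which $A$ contains an edge of the chosen type whose outer end precedes $x_e$. For each $e\in J$, select such an edge $f_e$, and put
$$
R=(T\setminus J)\cup\{f_e:e\in J\}.
$$

Consider the $J\times J$ matrix over $\mathbb F_2$ whose $(e,e')$-entry is $1$ when $e'$ lies on the fundamental cycle of $f_e$. Its diagonal entries are $1$. By the standard binary representation of the cycle matroid, $R$ is a spanning tree if this matrix is non-singular. We show that it is triangular in a suitable order. Let $f_e=yz$ with $y\in D_e$, and let $e'\in J\setminus\{e\}$ lie on the path of $T$ from $y$ to $z$.

Suppose that type 1 was chosen. Since $h(e')\equiv h(e)\pmod L$, the edge $e'$ does not lie between $x_e$ and $y$. So $x_{e'}$ is a proper ancestor of $x_e$, an ancestor of $z$, or $z$ itself. In each case $x_{e'}$ precedes $x_e$, and we order $J$ by the preorder.

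Suppose that type 2 was chosen. Then $h(e')>h(e)-L$, so $h(e')\geq h(e)$. If the depths are equal, then $e'$ lies between the apex and $z$, and $x_{e'}$ precedes $x_e$. In this case we order $J$ by decreasing depth and break ties by the preorder.

Finally, let $F\cap T=\{e\}$ with $|Q(e)|\geq k$, and pick $f\in Q(e)\setminus F$. With probability at least $1/(4L)$, the residue is that of $h(e)$, and the type and the preorder suit $f$. Independently, with probability at least $2^{-k}$, the set $A$ contains $f$ and misses $F$. Then $e\in J$ and $R\cap F=\emptyset$.
\end{proof}

Almost all the remaining edges of $T$ lie in tubes.

\begin{lemma}\label{thin}
For all $k\geq 2$, $\delta>0$ and $M\geq 1$ there is an even integer $L\geq M$, independent of $G$, with the following property. For every rooted spanning tree $T$ of $G$, there is a family of disjoint tubes such that
\begin{enumerate}
\item[(a)] each tube has between $M$ and $L$ vertices;
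\item[(b)] the margins have at most $\delta n$ vertices in total;
\item[(c)] all but at most $\delta n$ of the $L$-thin edges of $T$ lie inside a core.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integer $K\geq\max(M,\,2k+1,\,31k^2/\delta)$ and put $L=2K^{2K}$.

\medskip
{\bf Step 1. Strips.}
Call $e\in T$ \emph{tall} if $D_e$ has a vertex of depth at least $h(e)+L/2$. Every thin edge is tall: since $d(D_e)\geq k$, some edge of $\partial D_e\setminus\{e\}$ is not of type 1.

The tall edges form a rooted subtree. It has at most $2n/L$ leaves, because the subtrees of $T$ below these leaves are disjoint and have more than $L/2$ vertices each. Hence it splits into at most $4n/L$ descending paths whose inner vertices have exactly one tall edge to a child. Cutting these further, we obtain at most $6n/L$ such paths with at most $L/2$ edges each.

Let $e_0,\dots,e_m$ be the thin edges of one of these paths, from top to bottom. If $m\geq 1$, define the \emph{layers} $X_j=D_{e_{j-1}}\setminus D_{e_j}$ for $1\leq j\leq m$, and call their union $Y$ a \emph{strip}. A strip consists of inner vertices of the path, together with the subtrees attached to them by edges that are not tall. Hence different strips are disjoint, and every vertex of $Y$ has depth less than $h(e_0)+L$. It follows that
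\begin{equation}\label{narrow}
E(X_1\cup\dots\cup X_j,\;X_{j+1}\cup\dots\cup X_m)\subseteq Q(e_j)\qquad(1\leq j<m),
\end{equation}
so each of these sets has at most $k-1$ edges. For the same reason, an edge from $Y$ to the complement of $D_{e_0}$ belongs to $Q(e_0)$. An edge other than $e_m$ from $Y$ to $D_{e_m}$ has its apex in $D_{e_0}$, so it is of type 2 for $e_m$. Therefore $d(Y)\leq 2k-2$.

\medskip
{\bf Step 2. Choice of a scale.}
An edge joining layers $X_i$ and $X_j$ of the same strip has \emph{length} $|i-j|$. It \emph{spans} these two layers and all the layers between them. By \eqref{narrow}, the lengths of all such edges sum to at most $kn$.

The $K$ intervals $(K^{2r},K^{2r+2}]$, $0\leq r<K$, are disjoint. So we can choose $a=K^{2r}$ in this range such that the edges with length in $(a,K^2a]$ have total length at most $kn/K$. Call these edges \emph{medium}. Put $N=Ka$, and note that $KN\leq L$.

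Call an edge \emph{long} if its length exceeds $KN$, or if it belongs to $\partial Y$ for some strip $Y$. Long edges have at most
$$
\frac{2kn}{KN}+\frac{12kn}{L}\leq\frac{14kn}{KN}
$$
ends in strips.

\medskip
{\bf Step 3. Cutting the strips.}
Choose a residue modulo $N$ uniformly at random, and cut every strip just before each layer whose index has this residue. We obtain \emph{segments} of $N$ consecutive layers, together with at most two shorter segments per strip. The first $ka$ and the last $ka$ layers of a full segment form its margin.

We discard a segment in each of the following cases.
\begin{enumerate}
\item It has fewer than $N$ layers. This removes at most $2N\cdot 6n/L\leq 12n/K$ layers.
\item It contains an end of a long edge. This removes at most $14kn/K$ layers.
\item It has more than $L$ vertices. This removes at most $Nn/L\leq n/K$ layers.
\item A medium edge spans a layer of its margin. A medium edge of length $\ell$ does this for at most $2(\ell+ka)/N\leq 2(k+1)\ell/N$ segments in expectation. So this removes at most $2k(k+1)n/K$ layers in expectation.
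\end{enumerate}
The expected number of vertices in margins is at most $2kn/K$. Hence, for some choice of the residue, the number of discarded layers plus the number of vertices in margins is at most
\begin{equation}\label{loss}
(2k^2+18k+13)\frac nK\leq\frac{15k^2n}{K}.
\end{equation}

Divide each remaining segment into $k$ parts of $a$ layers, a core of $N-2ka\geq a$ layers, and $k$ more parts of $a$ layers. An edge meeting the segment either lies inside the core or has length at most $a$. Together with \eqref{narrow}, this gives (T1) and (T2). The segment is therefore a tube, and it has at least $N\geq M$ vertices. Thus (a) holds, and (b) follows from \eqref{loss}.

For $0<j<m$, the thin edge $e_j$ joins $X_j$ and $X_{j+1}$. It lies inside a core unless one of these two layers was discarded or belongs to a margin. By \eqref{loss}, the number of thin edges not lying inside a core is at most $30k^2n/K+12n/L\leq\delta n$. This proves (c).
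\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Put $\delta=\varepsilon/(7k^3)$. Let $T_1,\dots,T_k$ be the trees of Lemma \ref{tools}(a), rooted arbitrarily. Set $M_k=\lceil 1/\delta\rceil$. For $i=k,k-1,\dots,1$, let $L_i$ be the integer given by Lemma \ref{thin} for $M=M_i$, and put $M_{i-1}=\lceil L_i/\delta\rceil$. These numbers depend only on $k$ and $\varepsilon$. Let $\mathcal W_i$ be the family given by Lemma \ref{thin} for $T_i$ and $M_i$.

We form $\mathcal W$ by going through $\mathcal W_1,\dots,\mathcal W_k$ in this order and keeping each tube that is disjoint from those kept before. The tubes in $\mathcal W$ have between $1/\delta$ and $L_1$ vertices. In particular, $|\mathcal W|\leq\delta n$.

Call an $L_i$-thin edge of $T_i$ \emph{exceptional} if it does not lie inside the core of a tube in $\mathcal W$, or if it belongs to a cross-section with fewer than $k/2$ edges of such a tube. Every exceptional edge of $T_i$ is of one of the following kinds.
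\begin{enumerate}
\item It lies inside no core of $\mathcal W_i$. There are at most $\delta n$ such edges.
\item It lies inside a tube $W\in\mathcal W_i$ that meets an earlier kept tube $W'$ but is not contained in it. As $G[W]$ is connected, some edge of $\partial W'$ lies inside $W$. The earlier kept tubes have at most $2kn/M_{i-1}$ boundary edges in total. So these tubes $W$ have at most $2knL_i/M_{i-1}\leq 2k\delta n$ vertices, and at most as many edges of $T_i$.
\item It lies inside a kept tube, but not inside its core. The margins have at most $k\delta n$ vertices, and in each tube fewer than $2k$ edges join the margin to the core. So there are at most $3k\delta n$ such edges.
\item It belongs to a cross-section with fewer than $k/2$ edges. By Lemma \ref{tube}(a), there are at most $k\delta n/2$ such edges.
\end{enumerate}
Thus each $T_i$ has at most $6k\delta n$ exceptional edges.

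For each $i$, let $R_i$ be the random tree of Lemma \ref{exchange} for $T_i$ and $L_i$. We define a second random tree $R_i'$. For $W\in\mathcal W$, call a spanning subgraph of $G[W]$ \emph{admissible} if it contains a path between the ends of every edge of $T_i$ lying inside $W$. Independently for each $W$, replace the edges of $T_i$ inside $W$ by a uniformly random admissible subgraph. The result is connected, and we let $R_i'$ be any of its spanning trees.

Our family consists of
\begin{enumerate}
\item[(i)] the trees $T_1,\dots,T_k$;
\item[(ii)] for each exceptional edge $e$ of each $T_i$, the trees $T_i-e+f$, where $f$ runs over $k-1$ edges of $\partial D_e\setminus\{e\}$;
\item[(iii)] for each cross-section $B$ of a tube in $\mathcal W$ with $|B|\geq k/2$, the $k-|B|$ trees of Lemma \ref{tools}(b);
\item[(iv)] $s$ independent samples of each $R_i$ and each $R_i'$, where $s$ is chosen below.
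\end{enumerate}

Let $F$ be a failure set that meets all the trees in (i)--(iii). Then $F\cap T_i=\{e\}$ for some $i$ and $e$. Since $F$ has at most $k-2$ other edges, (ii) shows that $e$ is not exceptional.

If $e$ is not $L_i$-thin, then $R_i$ misses $F$ with probability at least $1/(2^{k+2}L_1)$.

If $e$ is $L_i$-thin, then it lies inside the core of some $W\in\mathcal W$. Its ends are connected in $G[W]-F$. Otherwise Lemma \ref{tube}(b) would give a cross-section $B$ with $e\in B\subseteq F$; here $|B|\geq k/2$ as $e$ is not exceptional, and a tree in (iii) would miss $F$. Consequently, $G[W']-F$ is admissible for every $W'\in\mathcal W$. Fewer than $k$ tubes contain an edge of $F$, and each of them has at most $kL_1^2$ edges. So $R_i'$ misses $F$ with probability at least $2^{-k^2L_1^2}$.

In both cases the probability is at least some $\pi>0$ that depends only on $k$ and $\varepsilon$. There are at most $(kn^2)^k$ failure sets. Let $s$ be the least integer greater than $\pi^{-1}k\ln(kn^2)$. By the union bound, the family is an uncovering with positive probability. Its size is at most
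$$
k+6k^3\delta n+\sum_{W\in\mathcal W}w(W)+2ks.
$$
For large $n$ we have $k+2ks\leq k^3\delta n$ and $L_1\leq n/2$, and the proposition follows.
\end{proof}

\section{Uncoverings of multigraphs}\label{multi:sec}

We now derive the upper bound in Theorem \ref{multi}, and we match it with cycles whose edges are multiplied. All our lower bounds rest on the following count.

\begin{lemma}\label{lower}
Let $B_1,\dots,B_m$ be failure sets of a $k$-edge-connected multigraph $G$ such that $G-(B_i\cup B_j)$ is disconnected whenever $i\neq j$. Then
$$
u_k(G)\geq\sum_{j=1}^m(k-|B_j|).
$$
\end{lemma}

\begin{proof}
A spanning tree misses at most one of the sets $B_j$. If fewer than $k-|B_j|$ trees of an uncovering missed $B_j$, then adding one edge of each of them to $B_j$ would give a failure set meeting every tree of the uncovering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Reducing every edge multiplicity larger than $k$ to $k$ preserves $k$-edge-connectivity, and an uncovering of the resulting multigraph is an uncovering of $G$. So we may apply Proposition \ref{reduction}. By Lemma \ref{tube}(a), a tube $W$ has at most $|W|$ cross-sections. Each contributes at most $\lfloor k/2\rfloor$ to $w(W)$. Since the tubes are disjoint, $u_k(G)\leq(\lfloor k/2\rfloor+\varepsilon)n$ for large $n$.

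For the lower bound, replace each edge of the cycle $C_n$ by $\lceil k/2\rceil$ parallel edges. The result is $k$-edge-connected. Lemma \ref{lower}, applied to the $n$ parallel classes, shows that it needs at least $\lfloor k/2\rfloor n$ trees.
\end{proof}

\section{Uncoverings of simple graphs}\label{simple:sec}

In a simple graph, a vertex set with few boundary edges is either very small or has at least $k-1$ vertices. This forces the cross-sections of a tube to be spread out.

\begin{lemma}\label{weight}
If $W$ is a tube in a $k$-edge-connected graph, then $w(W)\leq c_k|W|+k$.
\end{lemma}

\begin{proof}
Put $b=\lfloor k/2\rfloor$. For each left side $S$ whose cross-section $B$ has at least $k/2$ edges, mark the integer $|S|$ and give it the weight $k-|B|\in\{1,\dots,b\}$. By Lemma \ref{tube}(a), the marks are distinct elements of $\{1,\dots,|W|\}$, and their total weight is $w(W)$.

Suppose that the marks of $S\subsetneq S'$, with cross-sections $B$ and $B'$, are at distance $s$, where $2\leq s\leq k-1$. Each vertex of $S'\setminus S$ has at least $k+1-s$ neighbors outside this set. Hence
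$$
2k-2\leq s(k+1-s)\leq d(S'\setminus S)\leq |B|+|B'|\leq 2k-2.
$$
We conclude that
\begin{equation}\label{distance}
s\in\{2,k-1\}\text{ and both marks have weight }1.
\end{equation}

For $k=2$ the lemma is clear. For $k\geq 3$, it suffices to find an integer $q$ with $c_kq\leq k$ such that any $q$ consecutive integers carry weight at most $c_kq$. Call a mark \emph{heavy} if its weight is at least $2$.

\medskip
{\bf Case 1.} $k=3$ and $q=3$.

All the cross-sections under consideration have exactly two edges. Suppose that three consecutive integers are marked, with left sides $S$, $S\cup\{x\}$ and $S\cup\{x,y\}$. By Lemma \ref{tube}(a), $x$ and $y$ have even degree, hence degree at least $4$. Then $d(\{x,y\})\geq 6$, while the same lemma gives $d(\{x,y\})\leq 4$. So three consecutive integers carry weight at most $2$.

\medskip
{\bf Case 2.} $k=4$ and $q=4$.

By \eqref{distance}, a heavy mark is at distance $1$ from every other mark among the four integers. If there is a heavy mark, the total weight is therefore at most $2+2$ or $1+2+1$. If there is none, it is also at most $4$.

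\medskip
{\bf Case 3.} $k\geq 5$ and $q=k+1$.

We show that the total weight is at most $2b$. This is clear if there are at most two marks, so assume that there are at least three. By \eqref{distance}, a heavy mark is at distance $1$ or $k$ from each of the others.

If some mark is heavy, there are thus exactly two others, and their distance from each other is $2$ or $k-1$. By \eqref{distance} they have weight $1$. The total is at most $b+2\leq 2b$.

If no mark is heavy, let $p$ be the smallest one. By \eqref{distance}, the others lie in $\{p+1,p+2,p+k-1,p+k\}$, and no two marks are at distance $k-2$. So there are at most $3\leq 2b$ marks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The family in Proposition \ref{reduction} has at most $\varepsilon n$ tubes. By Lemma \ref{weight}, $u_k(G)\leq(c_k+(k+1)\varepsilon)n$ for large $n$. This proves the upper bound, and we turn to the examples.

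For $k=2$, the cycle $C_n$ needs $n$ trees. For $k=4$, take the $4$-edge-connected graph on $\mathbb Z_n$, $n\geq 5$, in which $j$ is adjacent to $j\pm1$ and $j\pm2$. The sets
$$
B_j=\bigl\{\{j,j+1\},\ \{j-1,j+1\},\ \{j,j+2\}\bigr\}\qquad(j\in\mathbb Z_n)
$$
satisfy the hypothesis of Lemma \ref{lower}, so this graph needs at least $n$ trees.

For $k=3$ or $k\geq 5$, and for $m\geq 2$, we construct a graph $\mathcal G_{k,m}$. Take vertices $v_j$ and disjoint cliques $H_j$ for $j\in\mathbb Z_m$. The cliques have order $2$ if $k=3$ and order $k$ otherwise. Join each of $v_j$ and $v_{j+1}$ to $\lceil k/2\rceil$ vertices of $H_j$, so that every vertex of $H_j$ is joined to at least one of them. Call the $2m$ sets $E(\{v_j\},H_j)$ and $E(H_j,\{v_{j+1}\})$ \emph{bundles}.

We check that $\mathcal G_{k,m}$ is $k$-edge-connected. A cut that splits no $H_j$ contains at least two bundles. Consider a cut that splits some $H_j$. If $k=3$, it contains the edge of $H_j$, an edge from $v_j$ to $H_j$, and an edge from $v_{j+1}$ to $H_j$. If $k\geq 5$, it contains at least $k-1$ edges of $H_j$. It also contains a further edge, since the graph remains connected when the edges of $H_j$ are deleted.

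Any two bundles form a cut, so Lemma \ref{lower} gives
$$
u_k(\mathcal G_{k,m})\geq 2m\lfloor k/2\rfloor=c_k|V(\mathcal G_{k,m})|.
$$
To obtain the other large orders, add at most $k$ vertices, each adjacent to $k$ vertices of $H_0\cup\{v_0\}$. The graph remains $k$-edge-connected, and Lemma \ref{lower} still applies to all the bundles except $E(\{v_0\},H_0)$.
\end{proof}

\section{Final Remarks}

The bound on the order of the possible exceptions in Corollary \ref{cor} is effective, but it grows very quickly with $k$. A proof of Conjecture \ref{conj} for the remaining graphs would need another method. For multigraphs, Theorem \ref{multi} gives the inequality $u_k(G)\leq|E(G)|$ when $k$ is odd and $n$ is large. When $k$ is even, it gives this inequality only up to a factor $1+o(1)$, and the cycles of Section \ref{multi:sec} need at least $|E(G)|$ trees.

Our extremal examples are long and narrow, and a spectral gap rules out this behavior. Let $\mu_2$ be the second smallest Laplacian eigenvalue of a graph $G$. Eigenvalue interlacing gives $d(W)\geq\mu_2|W|(n-|W|)/n$ for every vertex set $W$ (see \cite{BH}). A tube has $d(W)\leq 2k-2$. So if $\mu_2\geq 4k\varepsilon$, the family in Proposition \ref{reduction} is empty. Thus, for fixed $k$, graphs with $\mu_2$ bounded away from $0$ satisfy $u_k(G)=o(n)$. We do not know whether $O(\log n)$ trees always suffice for such graphs. It is also natural to ask for the true size of the error terms in Theorems \ref{multi} and \ref{simple}.

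\end{document}
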